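\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\M}{{\cal M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{One-loop adjoint masses for branes at arbitrary angles:\\ an exact sum rule and tachyon-free models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When intersecting D6-branes are tilted slightly away from a supersymmetric configuration, an adjoint scalar is known to become tachyonic at one loop, at leading order in the tilt. We treat the problem exactly in the angles and in $\alpha'$. For toroidal branes we derive a sum rule which shows that the adjoint mass matrix, unless it vanishes, has a strictly negative trace. We then remove the instability by a freely acting $\mathbb Z_2$ quotient. We construct orientifolds with cancelled R-R tadpoles and arbitrarily small angles in which every classically massless open string scalar acquires a strictly positive squared mass. The same holds in a chiral extension, apart from two gauge-singlet Goldstone modes.
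\end{abstract}

\section{Introduction, motivation and results}

Branes at angles, and their T-dual magnetized branes, give chiral gauge theories with broken supersymmetry in backgrounds described by free world-sheet fields \cite{Bachas,BDL,BGKL,AADS}. If the angles miss their supersymmetric values by a small amount $\epsilon$, the breaking scale lies far below the string scale. The strings at the intersections then act as messengers and transmit the breaking to the adjoint fields on the branes.

The resulting scalar masses were computed by Anastasopoulos, Antoniadis, Benakli, Goodsell and Vichi \cite{AABGV,Proc}. At leading order in $\epsilon$ they obtained a traceless mass matrix, and hence a tachyon, which they identified as the main obstruction to model building with this mechanism. Buchmuller, Dudas and Tatsuta \cite{BDT} later summed the Kaluza-Klein and Landau towers in the field theory limit of a particular orientifold, and again found no local minimum.

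In field theory the problem can be avoided by adjusting the messenger couplings \cite{AG,CGPS}, but for toroidal branes these couplings are fixed by extended supersymmetry. Open string moduli that are stable at one loop are known for a different mechanism, Scherk-Schwarz breaking \cite{ADLP,ACP}. For breaking by angles two questions remain. Can finite angles or massive string states lift the tachyon? If they cannot, is there a consistent compactification without it? We answer both, exactly in the angles and in $\alpha'$:
\begin{itemize}
\item \emph{Toroidal branes are unstable at all non-supersymmetric angles that generate a mass.} For the observable branes of \cite{AABGV,Proc}, the trace of the mass matrix is given by the sum rule (\ref{sumrule}), in which every term is strictly negative. The secluded branes may have any angles, multiplicities and positions for which the messengers are massive.
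\item \emph{The instability can be removed.} On a free $\mathbb Z_2$ quotient of the torus we construct models with gauge group $U(N_a)\times U(N_b)\times U(N_c)^2$, cancelled R-R tadpoles and no tree-level tachyon. For $N_c=0$ all classically massless open string scalars obtain positive squared masses. For $N_c>0$ the spectrum is chiral, and the only exceptions are two singlet Goldstone modes. The angles can be arbitrarily small, and the family includes Pati-Salam models.
\end{itemize}

Several ingredients are borrowed. The masses are extracted by displacing the branes, as in \cite{AABGV}. The first term of the sum rule is the neutralizing background, or jellium, familiar from the supergravity treatment of brane potentials in compact spaces \cite{GRZ,RZ,SSST}. Freely acting and shifted orientifolds were developed in \cite{ADDS,ACI,BP}. Orbifolds have been used to freeze brane moduli \cite{BCMS,BP}, and forces between magnetized branes fixed at singularities were considered in \cite{Kitazawa}. What is new, to our knowledge, is the exact sum rule with its sign, and the models with their stability proof. These rest on two inequalities for partition functions, proved in appendix \ref{appB}.

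As in \cite{AABGV,BDT}, we hold the closed string moduli fixed. By one-loop masses we mean the second derivatives of the one-loop vacuum energy. The reducible diagrams due to NS-NS tadpoles, which were isolated in \cite{AABGV} and depend on how those moduli are stabilized, are not included.

\section{D-brane setup}

We work in Type IIA on $M_4\times T^2_1\times T^2_2\times T^2_3$, where $T^2_j$ has area $4\pi^2T_2^j$. A stack $a$ of $N_a$ D6-branes wraps a primitive one-cycle of length $2\pi{\cal V}_a^j$ in each torus. It carries six real adjoint scalars $\Sigma$, one position and one Wilson line per torus.

Suppose that two branes $a,b$ are parallel or antiparallel in $d/2$ of the tori, with $d>0$. Reversing the orientation in two tori at once does not change a brane. We can therefore bring the absolute values of the relative angles to the form $(0,\pi\theta',\pi\theta)$, up to ordering. Apart from exactly parallel branes there are three cases:
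\begin{itemize}
\item $\N\approx2$: $\ 0<\theta'\le\theta<1$ and $d=2$.
\item $\N\approx4$: $\ \theta'=0$, $0<\theta<1$ and $d=4$.
\item Brane-antibrane: $\ \theta'=0$, $\theta=1$ and $d=6$.
\end{itemize}
Branes at a non-trivial angle in all three tori form an $\N\approx1$ sector. We keep these names from \cite{AABGV}, although no angle is assumed to be close to a supersymmetric value. We set
\begin{equation}
\sigma=\tfrac12(\theta+\theta'),\qquad \epsilon=\tfrac12(\theta-\theta'),
\end{equation}
so that supersymmetry is broken precisely when $\epsilon>0$.

In a parallel torus the momenta and windings of the $ab$ strings form a lattice $\Lambda_j$ with spacings $\sqrt{\alpha'}/{\cal V}^j$ and $T_2^j/(\sqrt{\alpha'}{\cal V}^j)$. In any other torus the branes meet $I^j$ times at an angle $\pi\theta^j$. In the two cases
\begin{equation}
\frac1{\vol\Lambda_j}=\frac{{\cal V}_a^j{\cal V}_b^j}{T_2^j},\qquad\qquad
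\frac{I^j}{\sin\pi\theta^j}=\frac{{\cal V}_a^j{\cal V}_b^j}{T_2^j}.
\label{geom}
\end{equation}
Let $\Lambda\subset\mathbb R^d$ be the direct sum of the $\Lambda_j$, and $I$ the product of the $I^j$. The zero modes contribute $|x+\lambda|^2$ to $\alpha'M^2$, where $\lambda\in\Lambda$ and $x\in\mathbb R^d$ collects the relative positions and Wilson lines. A canonically normalized scalar $\Sigma$ on $a$ shifts the corresponding component of $x$ by $g\sqrt{\alpha'}\,\Sigma$, with $g$ the gauge coupling \cite{AABGV}. The lightest scalar messenger is massive when
\begin{equation}
\min_{\lambda\in\Lambda}|x+\lambda|^2>\epsilon ,
\label{massive}
\end{equation}
which we assume in every sector with $\epsilon>0$.

Our starting point is the standard annulus amplitude, summed over spin structures and over both orientations of the string (see \cite{Polchinski}, section 13.4, and \cite{AABGV}, section 5):
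\begin{equation}
V_{ab}(x)=-\frac1{64\pi^4\alpha'^2}\int_0^\infty\frac{dt}{t^3}\,Z(t)\,\Theta_\Lambda(x;t),
\qquad
\Theta_\Lambda(x;t)=\sum_{\lambda\in\Lambda}e^{-2\pi t|x+\lambda|^2}.
\label{V}
\end{equation}
For $d=2,4,6$ respectively, the oscillator part is
\begin{equation}
Z=I\,\frac{S(\sigma)^2S(\epsilon)^2}{S(\theta)S(\theta')},\qquad
Z=I\,\frac{S(\theta/2)^4}{S(\theta)},\qquad
Z=e^{-\pi t}S(1/2)^4,
\label{Z}
\end{equation}
where $S(\nu)=-i\vartheta_1(i\nu t|it)/\eta(it)^3$ is written out in appendix \ref{appA}.

\section{Radiative masses for adjoint scalars}

We first compute the Laplacian of (\ref{V}), which gives the trace of the mass matrix when all six scalars are present. We then compute the mass matrix of a single complex scalar when the others are frozen.

\subsection{Toroidal branes by the heat kernel method}

Let $a$ be a stack that keeps all six scalars. If there is an orientifold or orbifold projection, we take $a$ to be distinct from its images and make the following assumption:
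\begin{itemize}
\item[(H)] The vacuum energy of the strings joining $a$ to its own images does not depend on the moduli of $a$.
\end{itemize}
This holds when $a$ shares a supersymmetry with the closed string background and the orientifold planes, as the observable branes of \cite{Proc} do. In a toroidal orientifold it also holds when $a$ and its image form an $\N\approx1$ sector. These two cases cover the model of \cite{BDT}.

Strings within the stack are supersymmetric. For diagonal displacements $x_1,\dots,x_{N_a}$ the potential is therefore $\sum_i\sum_bN_bV_{ab}(x_i-x_b)$, up to a constant. Here $b$ runs over all the other stacks on the covering torus, including their images. By gauge invariance all $N_a^2$ components of the adjoint then have the same $6\times6$ mass matrix,
\begin{equation}
\M^2_{\mu\nu}=g^2\alpha'\sum_bN_b\,\partial_\mu\partial_\nu V_{ab}.
\label{M}
\end{equation}

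\subsubsection{The $\N\approx1$ case}

A displacement moves the intersection points without changing the spectrum. These sectors do not contribute to (\ref{M}) at any angle, in agreement with the two-point computation of \cite{AABGV}.

\subsubsection{The $\N\approx2$, $\N\approx4$ and brane-antibrane cases}

The three cases can be treated together. We define
\begin{equation}
F(t)=t^{-1-d/2}Z(t),\qquad G(x;t)=t^{d/2}\,\Theta_\Lambda(x;t)>0,
\end{equation}
so that the integrand of (\ref{V}) is $FG/t^2$. Differentiating term by term shows that $G$ obeys a heat equation in the closed string time $1/t$:
\begin{equation}
\nabla_x^2G=-8\pi t^2\,\partial_tG .
\label{heat}
\end{equation}

We next check convergence. As $t\to0$, $F$ has a finite limit $F(0)$ by (\ref{F}). By the Poisson formula (\ref{Poisson}), $G$ tends to $G_0=2^{-d/2}/\vol\Lambda$, and its $x$-derivatives are $O(e^{-c/t})$ with $c>0$. The divergence of (\ref{V}), which is the NS-NS tadpole, is thus independent of $x$. As $t\to\infty$, (\ref{Sopen}) gives $Z=O(e^{2\pi\epsilon t})$. By (\ref{massive}), $FG$ and its $x$-derivatives then decay exponentially, locally uniformly in $x$.

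We may therefore differentiate under the integral, use (\ref{heat}) and integrate by parts:
\begin{equation}
\nabla^2V_{ab}=\frac1{8\pi^3\alpha'^2}\int_0^\infty dt\,F\,\partial_tG
=-\frac1{8\pi^3\alpha'^2}\left[F(0)\,G_0+\int_0^\infty dt\,F'(t)\,G(x;t)\right].
\label{lap}
\end{equation}
Inserting (\ref{F0}) and (\ref{geom}), and using $2\sin\pi\sigma\sin\pi\epsilon=\cos\pi\theta'-\cos\pi\theta$, we find in all three cases
\begin{equation}
F(0)\,G_0=\tfrac12J_{ab},\qquad
J_{ab}\equiv(\cos\pi\theta-\cos\pi\theta')^2\prod_{j=1}^3\frac{{\cal V}_a^j{\cal V}_b^j}{T_2^j}.
\end{equation}
The integral in (\ref{lap}) contains all the massive closed string levels. Its sign is fixed by the inequality
\begin{equation}
F'(t)>0\qquad\text{for all }t>0\text{ and all angles with }\epsilon>0,
\label{mono}
\end{equation}
which is proved in appendix \ref{appB1}. Summing over the sectors gives our first result.

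\medskip
\noindent{\bf Result 1.} \emph{Assume (H) and (\ref{massive}). Then, exactly in the angles and in $\alpha'$,}
\begin{equation}
\tr\M^2=-\frac{g^2}{16\pi^3\alpha'}\sum_bN_b\left[J_{ab}+2\int_0^\infty dt\,F_{ab}'(t)\,G_{ab}(x;t)\right],
\label{sumrule}
\end{equation}
\emph{where the sum runs over the sectors with $d>0$ and $\epsilon>0$. If there is no such sector, $\M^2=0$. Otherwise both terms in each bracket are strictly positive, and the lowest eigenvalue obeys}
\begin{equation}
m^2_{\rm min}<-\frac{g^2}{96\pi^3\alpha'}\sum_bN_bJ_{ab}.
\end{equation}
\emph{In particular, the potential then has no local minimum in the region (\ref{massive}).}

\medskip
The bound does not depend on the positions of the branes. Adding secluded branes to cancel the linear term of the potential only makes the trace more negative.

\subsubsection{Comparison with the leading order}

At leading order, each lattice vector contributes to the mass matrix of \cite{AABGV,Proc} a traceless term of size $|x+\lambda|^{-d}$. In $d$ dimensions such a sum is not absolutely convergent. The proper time integral defines it, and produces the jellium term $J_{ab}$. At fixed $I$ and $\Lambda$ this term is of order $\epsilon^2$ for $\N\approx2$ and $\epsilon^3$ for $\N\approx4$, the same order as the traceless terms. For example, at the centre of a cell of a square lattice the $\N\approx2$ mass matrix is proportional to the identity. Tracelessness would make it vanish, whereas (\ref{sumrule}) gives two negative eigenvalues.

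The instability does not depend on keeping $J_{ab}$. If one subtracts this term together with the tadpole, the second term of (\ref{sumrule}) still makes the trace strictly negative.

As a check of that term, keep only the lightest $\N\approx2$ multiplet, for which $F=4I\sinh^2(\pi\epsilon t)/t^2$. At order $\epsilon^4$, a lattice vector with $|x+\lambda|=r$ then contributes $-I\epsilon^4/(12\pi^2\alpha'^2r^6)$ to (\ref{lap}). This is the Laplacian of the term $-I\epsilon^4/(192\pi^2\alpha'^2r^4)$ of the Coleman-Weinberg potential, eq.~(3.4) of \cite{AABGV}.

\subsection{Branes at a frozen separation}
\label{frozen}

The sum rule constrains only the full trace. Consider an $\N\approx4$ sector, and write $\Lambda=\Lambda_1\oplus\Lambda_\perp$ and $x=(y,h)$ for its two parallel tori. Suppose that $h$ is frozen at a value with $\min_{\lambda\in\Lambda_\perp}|h+\lambda|^2>\epsilon$. The messengers are then massive even at $y=0$.

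The potential is even in $y$, so $y=0$ is a stationary point. Applying (\ref{Poisson}) to $\Lambda_1$, we find that the Hessian in $y$ at this point is
\begin{equation}
H=\frac1{32\pi^2\alpha'^2\vol\Lambda_1}\int_0^\infty\frac{dt}{t}\,F(t)\,\Theta_{\Lambda_\perp}(h;t)
\sum_{v\in\Lambda_1^*}v\,v^T\,e^{-\pi|v|^2/2t}\;>\;0 .
\label{H}
\end{equation}
It is positive definite because $F>0$ and the dual lattice $\Lambda_1^*$ spans $\mathbb R^2$. The same conclusion holds if $F$ is replaced by any positive function bounded by $F$.

By (\ref{mono}) we have $F(t)>F(0)$. Using $\int_0^\infty e^{-At-B/t}\,dt/t=2K_0(2\sqrt{AB})$, we obtain the matrix inequality
\begin{equation}
H>\frac{I\sin^4(\pi\theta/2)}{2\pi^2\alpha'^2\sin\pi\theta\,\vol\Lambda_1}
\sum_{v\in\Lambda_1^*\setminus0}\ \sum_{\lambda\in\Lambda_\perp}v\,v^T\,K_0\big(2\pi|v|\,|h+\lambda|\big).
\label{Hbound}
\end{equation}

The negative trace of this sector thus comes entirely from the directions along $h$. To exploit this we need a consistent background that freezes $h\notin\Lambda_\perp$ in every relevant sector at once, including those between a brane and its orientifold image. We must also control the M\"obius strip, which enters with the opposite sign.

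\section{Tachyon-free models}

\subsection{The background and the branes}

Take rectangular tori with coordinates $z_j=X_j+iY_j$, where $X_j\sim X_j+2\pi R_j$ and $Y_j\sim Y_j+2\pi\tilde R_j$. We start from the usual orientifold by $\Omega{\cal R}(-1)^{F_L}$ with ${\cal R}:z_j\to\bar z_j$, which is T-dual to Type I on $T^6$. We divide further by
\begin{equation}
\gamma:\ (z_1,z_2,z_3)\to(z_1+\pi R_1,\ 2P_2-z_2,\ 2P_3-z_3),\qquad P_j=\tfrac{i\pi}2\tilde R_j .
\end{equation}
On $T^6$ this map squares to the identity and commutes with ${\cal R}$. Both $\gamma$ and ${\cal R}\gamma$ shift $X_1$ by half a period, so neither has fixed points. Hence there are no massless twisted states and no new orientifold planes. The closed string sector has $\N=2$ supersymmetry.

The reflection centres $\pm P_j$ lie halfway between the O6-planes and are exchanged by ${\cal R}$. Shifts of this type were classified in \cite{BP}. Here they keep the branes apart from their images.

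We introduce the following stacks, with $k$ a positive integer and $N_b\ge1$, together with their orientifold images $a',b',c_\pm'$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
stack & number & wrapping numbers & passes through & holonomies\\ \hline
$a$ & $N_a$ & $(1,0)(1,0)(1,0)$ & $(0,P_2,P_3)$ & $(+,-,-)$\\
$b$ & $N_b$ & $(1,0)(1,0)(1,1)$ & $(0,P_2,P_3)$ & $(+,+,+)$\\
$c_\pm$ & $N_c$ & $(1,2k)(1,\pm1)(1,0)$ & $(0,P_2,\pm P_3)$ & $(+,+,+)$
\end{tabular}
\end{center}
The last column gives the Wilson lines $\pm1$ along the three wrapped one-cycles. The angles with the O6-planes are $(0,0,0)$, $(0,0,\phi_3)$ and $(\phi_1,\pm\phi_2,0)$, where
\begin{equation}
\tan\phi_1=2k\tilde R_1/R_1,\qquad\tan\phi_2=\tilde R_2/R_2,\qquad\tan\phi_3=\tilde R_3/R_3 .
\end{equation}
Stack $a$ is parallel to the O6-planes, like the observable sector of \cite{Proc}.

Each stack is mapped to itself by $\gamma$. In $T^2_1$ the shift equals half of the wrapped cycle, modulo the lattice. In $T^2_2$ and $T^2_3$ the brane passes through a reflection centre and has real holonomy. We let $\gamma$ act on the Chan-Paton labels of each stack as a multiple of the identity. The gauge group is $U(N_a)\times U(N_b)\times U(N_c)_+\times U(N_c)_-$.

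For wrapping numbers $(n^j,m^j)$, the R-R tadpole conditions are $\sum Nn^1n^2n^3=16$, together with $\sum Nm^1m^2n^3=0$ and its two permutations \cite{BGKL}. The only non-zero terms of the second kind are $\pm2kN_c$, and they cancel. All that remains is
\begin{equation}
N_a+N_b+2N_c=16 .
\label{tad}
\end{equation}
For even multiplicities the total charge also vanishes in the integral homology of $T^6/\gamma$. It is then twice a class whose lift to $T^6$ vanishes, and any such class has order at most two.

\subsection{The tree-level spectrum}

On each stack the scalars associated with $T^2_2$ and $T^2_3$ are odd under $\gamma$. Their zero modes are removed, and only massive excitations survive. The massless states form an $\N=2$ vector multiplet, whose two real adjoint scalars are the position and the Wilson line in $T^2_1$.

In a torus where two branes wrap $(1,0)$, a separation by half a period and a relative holonomy $-1$ add to $\alpha'M^2$ the respective amounts
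\begin{equation}
p_j=\frac{\tilde R_j^2}{4\alpha'},\qquad w_j=\frac{\alpha'}{4R_j^2}.
\end{equation}
For the cycle $(1,1)$ the first becomes $p_j\cos^2\phi_j$. Subtracting $\epsilon$ in each sector with a parallel torus, and using the usual scalar masses at an $\N\approx1$ intersection \cite{BDL,Polchinski}, we obtain the following table. It lists all the remaining sectors, up to orientifold images.
\begin{center}
\begin{tabular}{c|c|c}
sector & relative angles (absolute values) & lower bound on $\alpha'M^2$ for bosons\\ \hline
$aa'$ & $(0,0,0)$ & $p_2+p_3$\\
$ab$ & $(0,0,\phi_3)$ & $w_2-\phi_3/2\pi$\\
$ab'$ & $(0,0,\phi_3)$ & $p_2+w_2-\phi_3/2\pi$\\
$bb'$ & $(0,0,2\phi_3)$ & $p_2-\phi_3/\pi$\\ \hline
$c_+c_-$ & $(0,2\phi_2,0)$ & $p_3-\phi_2/\pi$\\
$c_+c_-'$ & $(2\phi_1,0,0)$ & $p_2\cos^2\phi_2-\phi_1/\pi$\\
$c_\pm c_\pm'$ & $(2\phi_1,2\phi_2,0)$ & $p_3-|\phi_1-\phi_2|/\pi$\\
$ac_\pm,\ ac_\pm'$ & $(\phi_1,\phi_2,0)$ & $w_3-|\phi_1-\phi_2|/2\pi$\\
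$bc_\pm,\ bc_\pm'$ & $(\phi_1,\phi_2,\phi_3)$ & $(\phi_1+\phi_2+\phi_3-2\max_j\phi_j)/2\pi$
\end{tabular}
\end{center}

We call the radii \emph{admissible} if the entries of the last column are positive for all the sectors present. This is an open condition, and it can be met at arbitrarily small angles:
\begin{itemize}
\item For $N_c=0$ only the first four rows occur. It suffices to take $\phi_3$ small at fixed $T^2_1$ and $T^2_2$. This is the $\N\approx4$ regime of \cite{AABGV,Proc}.
\item For any $N_c$, take
\begin{equation}
\phi_1=\phi_2=\phi_3=\phi\in(0,\pi/8),\qquad R_j\tilde R_j=\sqrt2\,\alpha'.
\label{point}
\end{equation}
Then $p_j=2w_j=\tan\phi/(2\sqrt2)$ for $j=2,3$, and all the conditions follow from the one for $c_+c_-'$. That condition reads $\sin2\phi/(2\phi)>2\sqrt2/\pi$. It holds because the left side is decreasing and equality occurs at $2\phi=\pi/4$. For small $\phi$ all six radii $R_j$ and $\alpha'/\tilde R_j$ of the Type I description are large.
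\end{itemize}
At admissible radii there are no tachyons, and the $T^2_1$ adjoints are the only massless open string scalars.

The only non-zero intersection numbers on $T^6$ are $I_{c_\pm b}=-I_{c_\pm b'}=\pm2k$. Since $\gamma$ permutes the intersection points freely, the chiral fermions under $U(N_b)\times U(N_c)_+\times U(N_c)_-$ are
\begin{equation}
k\times\left[(\overline N_b,N_c,1)+(\overline N_b,\overline N_c,1)+(N_b,1,N_c)+(N_b,1,\overline N_c)\right].
\end{equation}
For $(N_a,N_b,N_c)=(8,4,2)$ these are $2k$ Pati-Salam families $(\bar4,2,1)+(4,1,2)$.

\subsection{The one-loop masses}

We displace the $i$th brane of each stack in $T^2_1$ by $y_{a,i}$, $y_{b,i}$ or $y_{\pm,i}\in\mathbb R^2$, in the same units as $x$. The images $a'$ and $b'$ move by the opposite amounts. The sectors fall into three groups.
\begin{itemize}
\item Strings within one stack, and the $aa'$ strings, form supermultiplets for all $y$. They do not contribute.
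\item In the last four rows of the table the branes meet at an angle in $T^2_1$. The masses do not depend on $y$. The multiplicities left by the projections are integers that vary continuously with $y$, so they are constant as well. These sectors contribute a constant.
\item The sectors $ab$, $ab'$, $bb'$ and $c_+c_-$ are of the type studied in section \ref{frozen}. The second parallel torus is $T^2_2$ for the first three and $T^2_3$ for the last. In each case $h$ is half of a lattice vector and $h\notin\Lambda_\perp$.
\end{itemize}

In the third group every state carries a non-zero label $h+\lambda$, with $\lambda\in\Lambda_\perp$. The map $\gamma$ reverses this label. In the $bb'$ sector $\Omega{\cal R}$ preserves it, since it is an ordinary momentum in the Type I description. All traces with an insertion of $\gamma$ or $\Omega{\cal R}\gamma$ therefore vanish, and each amplitude is exactly half of its value on the covering torus.

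The M\"obius strip enters only for strings joining a brane of stack $b$ to its own image. On the torus, its integrand is minus that of the annulus, with two changes \cite{AADS,ACI}. First, $q\to-q$ in the oscillator products. Second, $I$ is replaced by the number of intersections lying on the O6-planes. Both intersections of $b$ and $b'$ in $T^2_3$ lie on these planes, so this number is again $I=2$. Let $\hat Z$ denote the modified oscillator part. Together, the annulus and the M\"obius strip then give a potential $V_S$ of the form (\ref{V}) with $Z\to\frac12(Z-\hat Z)$. In appendix \ref{appB2} we prove that
\begin{equation}
0<\hat Z(t)<Z(t)\qquad\text{for all }t>0 .
\label{dom}
\end{equation}
The positivity statement (\ref{H}) thus applies to $V_S$ too.

Up to a constant, the complete one-loop potential is
\begin{align}
2V={}&\sum_{i,j}\Big[V_{ab}(y_{a,i}-y_{b,j})+V_{ab'}(y_{a,i}+y_{b,j})\Big]+\sum_{i<j}V_{bb'}(y_{b,i}+y_{b,j})\nonumber\\
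&+\sum_iV_S(2y_{b,i})+\sum_{i,j}V_{c_+c_-}(y_{+,i}-y_{-,j}).
\label{total}
\end{align}
By section \ref{frozen}, each function on the right is stationary at the origin and has a positive definite Hessian there. Hence $V$ has no linear term, and its quadratic part is a sum of non-negative terms. This sum vanishes only if every argument in (\ref{total}) vanishes. The $V_S$ terms then force $y_{b,i}=0$, and the $V_{ab}$ terms force $y_{a,i}=0$. The last terms force all the $y_{\pm,i}$ to be equal.

This determines the non-diagonal components as well. Gauge invariance allows two kinds of quadratic terms: $A^{\mu\nu}\,{\rm Tr}\,\Sigma_\mu\Sigma_\nu$ on each stack, with $A$ symmetric, and bilinears in the traces ${\rm Tr}\,\Sigma_\mu$. Both are fixed by their values on diagonal matrices. Positivity on traceless diagonal matrices means $A>0$, which gives positivity on the whole $SU(N)$ adjoint.

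For $N_c>0$ two flat directions remain, namely the common displacement of $c_+$ and $c_-$. They are generated by the translation along $X_1$ and by the $B$-field gauge transformation with constant parameter proportional to $dY_1$. Both are symmetries of the closed string background that leave $a$ and $b$ invariant. The two modes are therefore Goldstone modes, of the kind familiar from flux compactifications \cite{BDD}. We have shown the following.

\medskip
\noindent{\bf Result 2.} \emph{Take any solution of (\ref{tad}) with $N_b\ge1$, and any admissible radii. The model has no tree-level tachyon, and the brane configuration is a stationary point of the one-loop potential. For $N_c=0$ the one-loop mass matrix of all classically massless open string scalars is positive definite. For $N_c>0$ it is positive semi-definite, and its kernel consists of the two singlet Goldstone modes. In both cases every scalar in the adjoint of a non-abelian factor has a strictly positive squared mass. These statements are exact in the angles and in $\alpha'$.}

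\medskip
To see the size of the masses, consider the $SU(N_a)$ adjoint. From (\ref{total}) its mass matrix is $\M_a^2=\frac12g^2\alpha'N_b(H_{ab}+H_{ab'})$. Applying (\ref{Hbound}) to the $ab$ sector gives
\begin{equation}
\M_a^2>\frac{g^2N_b}{4\pi^2\alpha'}\,\frac{\sin^4(\phi_3/2)}{\sin\phi_3}\,\frac{R_1}{\tilde R_1}
\sum_{v\in\Lambda_1^*\setminus0}\ \sum_{\lambda\in\Lambda_2}v\,v^T\,K_0\big(2\pi|v|\,|h+\lambda|\big),
\end{equation}
with $h=(\sqrt{\alpha'}/2R_2,\,0)$. For $N_c=0$ and $\phi_3\to0$ the bound is of order $\phi_3^3$, which is the order at which the toroidal $\N\approx4$ tachyon appears. Along (\ref{point}) both lattices scale as $\sqrt{\tan\phi}$. The bound is then of order $g^2\phi/\alpha'$, a loop factor below the tree-level splittings.

\section{Conclusions}

We have determined the signs of the one-loop adjoint masses for branes at angles without expanding in the supersymmetry breaking parameter. For toroidal branes obeying (H), the trace of the mass matrix is strictly negative whenever the matrix is non-zero. The tachyon of \cite{AABGV,Proc} cannot be lifted by finite angles, by massive string states or by further secluded branes.

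The instability is nevertheless avoidable. In an $\N\approx4$ sector the branes attract in two parallel tori. Once a free quotient fixes their separation in one of them, the same attraction stabilizes the adjoint scalars of the other. We have realized this in all sectors of compact models, including chiral ones.

The stability obtained is local and concerns the open string fields. The NS-NS tadpoles are not cancelled, and the closed string moduli must still be stabilized by other means. We have not computed gaugino masses, and the examples are not intended as realistic models.

\appendix

\section{Theta functions and modular transformation}
\label{appA}

With $q=e^{2\pi i\tau}$, our convention is
\begin{equation}
\chi(z|\tau)\equiv\frac{\vartheta_1(z|\tau)}{\eta(\tau)^3}
=2\sin\pi z\prod_{n\ge1}\frac{(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz})}{(1-q^n)^2}.
\end{equation}
For $\tau=it$, the function $S(\nu)=-i\chi(i\nu t|it)$ is
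\begin{equation}
S(\nu)=2\sinh(\pi\nu t)\prod_{n\ge1}\frac{(1-q^ne^{2\pi\nu t})(1-q^ne^{-2\pi\nu t})}{(1-q^n)^2},\qquad q=e^{-2\pi t}.
\label{Sopen}
\end{equation}
For $0<\nu<1$ it is positive, and it behaves as $e^{\pi\nu t}$ at large $t$. The modular transformation $\chi(z/\tau|-1/\tau)=\tau^{-1}e^{i\pi z^2/\tau}\chi(z|\tau)$ gives the closed channel form
\begin{equation}
S(\nu)=2t\,e^{\pi\nu^2t}\sin\pi\nu\prod_{n\ge1}\big(1+u_n\sin^2\pi\nu\big),\qquad u_n(t)=\frac1{\sinh^2(\pi n/t)} .
\label{Sclosed}
\end{equation}
For a lattice of rank $d$, Poisson resummation reads
\begin{equation}
\Theta_\Lambda(x;t)=\frac1{(2t)^{d/2}\vol\Lambda}\sum_{v\in\Lambda^*}e^{-\pi|v|^2/2t}\cos(2\pi v\cdot x).
\label{Poisson}
\end{equation}

\section{Inequalities for the partition functions}
\label{appB}

\subsection{The annulus}
\label{appB1}

We insert (\ref{Sclosed}) in (\ref{Z}). The exponential factors cancel because $2\sigma^2+2\epsilon^2=\theta^2+\theta'^2$, and the powers of $t$ combine into $t^{1+d/2}$. With $\xi=\sin^2\pi\sigma$ and $\zeta=\sin^2\pi\epsilon$, all three cases take the form
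\begin{equation}
F(t)=F(0)\prod_{n\ge1}f\big(u_n(t)\big),\qquad
f(u)=\frac{(1+u\xi)^2(1+u\zeta)^2}{(1+u\sin^2\pi\theta)(1+u\sin^2\pi\theta')},
\label{F}
\end{equation}
where, for $d=2,4,6$ respectively,
\begin{equation}
F(0)=\frac{4I\xi\zeta}{\sin\pi\theta\sin\pi\theta'},\qquad F(0)=\frac{8I\xi\zeta}{\sin\pi\theta},\qquad F(0)=16\,\xi\zeta=16 .
\label{F0}
\end{equation}

Set $s=\xi+\zeta$ and $\rho=\xi\zeta$. Since $\theta=\sigma+\epsilon$ and $\theta'=\sigma-\epsilon$, we have
\begin{equation}
\sin^2\pi\theta+\sin^2\pi\theta'=2s-4\rho,\qquad\sin^2\pi\theta\,\sin^2\pi\theta'=s^2-4\rho .
\label{trig}
\end{equation}
Thus $f=P^2/D$, with $P=1+su+\rho u^2$ and $D=1+(2s-4\rho)u+(s^2-4\rho)u^2$. Expanding $2P'D-PD'$ gives
\begin{equation}
\frac{d\log f}{du}=\frac{2\rho\,\big[\,2+2(3-s)u+3(s-2\rho)u^2+(s^2-4\rho)u^3\,\big]}{P\,D}.
\end{equation}
Every coefficient in the bracket is non-negative, by $s\le2$ and (\ref{trig}). Moreover $\rho>0$ when $\epsilon>0$. Hence $f'(u)>0$ for $u\ge0$.

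Each $u_n(t)$ has a positive derivative. The series $\sum_n\log f(u_n)$ and its derivative converge locally uniformly, because $u_n$ and $u_n'$ decay exponentially in $n$. Therefore $F'(t)>0$, which is (\ref{mono}).

\subsection{The M\"obius strip}
\label{appB2}

Consider an $\N\approx4$ sector with $0<\theta<1$; for $bb'$ one has $\theta=2\phi_3/\pi$. Write $Z_+=Z$ and $Z_-=\hat Z$, and set $\omega=e^{\pi\theta t}$ and $Q_n=(\pm q)^n$. From (\ref{Sopen}),
\begin{equation}
Z_\pm=\frac{8I\sinh^4(\pi\theta t/2)}{\sinh(\pi\theta t)}
\prod_{n\ge1}\frac{(1-Q_n\omega)^4(1-Q_n\omega^{-1})^4}{(1-Q_n)^6(1-Q_n\omega^2)(1-Q_n\omega^{-2})}.
\end{equation}
Since $q\omega^2<1$, the logarithm of the product has an absolutely convergent expansion. The coefficient of $Q_n^m/m$ in it is
\begin{equation}
\omega^{2m}-4\omega^m+6-4\omega^{-m}+\omega^{-2m}=16\sinh^4(\pi\theta mt/2).
\end{equation}
Consequently
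\begin{equation}
Z_\pm=\frac{8I\sinh^4(\pi\theta t/2)}{\sinh(\pi\theta t)}\,
\exp\Big[\,16\sum_{n,m\ge1}\frac{(\pm q)^{nm}}{m}\sinh^4(\pi\theta mt/2)\Big].
\end{equation}
Both functions are positive. All terms in the exponent of $Z_+$ are positive, and those with $nm$ odd change sign in $Z_-$. This proves (\ref{dom}).

\end{document}
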